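\documentclass{amsart}
\usepackage{mathtools, mathrsfs, amssymb, enumerate, hyperref}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newenvironment{enumerate1}{\begin{enumerate}[\upshape (1)]}{\end{enumerate}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\cA{\mathscr{A}} \newcommand\cB{\mathscr{B}}
\newcommand\cG{\mathscr{G}} \newcommand\cO{\mathscr{O}}
\newcommand\cZ{\mathscr{Z}}
\newcommand\CC{\mathbb{C}} \newcommand\FF{\mathbb{F}}
\newcommand\HH{\mathbb{H}} \newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}} \newcommand\ZZ{\mathbb{Z}}
\newcommand\Aff{\mathbb{A}}
\newcommand\aut{\operatorname{Aut}} \newcommand\out{\operatorname{Out}}
\newcommand\spec{\operatorname{Spec}} \newcommand\sym{\operatorname{Sym}}
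\newcommand\nrd{\operatorname{Nrd}} \newcommand\trd{\operatorname{Trd}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Dir{\mathsf{Dir}} \newcommand\Comb{\mathsf{Comb}}
\newcommand\Zero{\mathsf{Zero}} \newcommand\Inv{\mathsf{Inv}}
\newcommand\Ratio{\mathsf{Ratio}} \newcommand\Fin{\mathsf{Fin}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[The arithmetic of quotient singularities is undecidable]{The arithmetic of tame quotient singularities\\ is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quotient singularity is an $R$-singularity if, on each of its forms over any field, the marked point lifts to a rational point of a resolution. Bresciani and Vistoli introduced this notion, and the related class of $R_d$ groups, to study when a variety is defined over its field of moduli. In characteristic $0$ the $R$-singularities have been classified up to dimension $3$.

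We prove that no algorithm recognizes $R$-singularities, or $R_d$ groups, in arbitrary dimension. Nor is there an algorithm that decides, given a finite group $G$, whether all curves with automorphism group $G$ are defined over their fields of moduli.

The main step is a result in Galois theory: it is undecidable whether a surjection of finite groups has the property that all the associated embedding problems, over all fields of characteristic $0$, are solvable. This holds already for groups of class $2$ and exponent $4$, and remains true if we only consider fields containing $\CC$.
\end{abstract}

\maketitle

\section{Introduction}

A variety over the algebraic closure of a field has a field of moduli, which lies in all of its fields of definition. Shimura \cite{shimura} found curves and abelian varieties that have no model over their field of moduli, while Dèbes and Emsalem \cite{debes-emsalem} showed that a smooth pointed curve in characteristic $0$ always has one.

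Bresciani and Vistoli \cite{BV} discovered that in higher dimension the question is governed by quotient singularities. A tame quotient singularity is an \emph{$R$-singularity} if on all of its forms, over all fields, the marked point comes from a rational point of a resolution. A finite group $G$ is \emph{$R_d$} if $(\Aff^d/G,[0])$ is an $R$-singularity for all faithful $d$-dimensional representations of $G$ in characteristic prime to $|G|$. They proved that a $d$-dimensional variety with a smooth marked point is defined over its field of moduli when its automorphism group is tame and $R_d$, and they raised the problem of determining these groups.

The $R$-singularities were then classified in dimension $2$ by Bresciani \cite{dim2}, and in dimension $3$ and characteristic $0$ by Bresciani and Yang \cite{BY}. In arbitrary dimension there are sufficient conditions \cite{BV, BVY, BY}, and a bound for the degree of an extension over which the point lifts \cite{bounds}. Here we show that the general problem has no effective solution.

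\subsubsection*{The main result} For a finite group $G$, let $V_G$ be the affine space over $\QQ$ with coordinates indexed by $G$. The group $\aut G$ permutes the coordinates, and $G$ acts through inner automorphisms.

\begin{theorem}\label{thm:main}
There is an algorithm that transforms a finite system of polynomial equations with coefficients in $\FF_2[x]$ into a finite group $G$ with trivial center, in such a way that the following conditions are equivalent.
\begin{enumerate1}
\item The system has a solution in $\FF_2(x)$.
\item The group $G$ is $R_d$ for all $d$.
\item The group $G$ is $R_d$ for $d=|G|$.
\item $(V_G/G,[0])$ is an $R$-singularity.
\item For every field $F$ of characteristic $0$, every smooth projective curve over $\overline F$ with automorphism group $G$ is defined over its field of moduli.
\end{enumerate1}
\end{theorem}

By a theorem of Videla \cite{videla} (see also \cite{eis03}), no algorithm decides condition~(1). This has the following consequence.

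\begin{corollary}\label{cor:main}
There is no algorithm that decides any one of the following.
\begin{enumerate1}
\item Given a finite subgroup $G\subseteq\GL_d(\QQ)$, whether $(\Aff^d/G,[0])$ is an $R$-singularity.
\item Given a finite group $G$ and an integer $d$, whether $G$ is $R_d$.
\item Given a finite group $G$, whether all smooth projective curves in characteristic $0$ with automorphism group $G$ are defined over their fields of moduli.
\end{enumerate1}
\end{corollary}

For the same reason, if ZFC is consistent, there is a quotient singularity that is not an $R$-singularity, although ZFC does not prove this. Otherwise we could decide condition (1) of the theorem by searching at the same time for a solution and for a proof that (4) fails.

The dimension is part of the input. We prove nothing about decidability in a fixed dimension, or in a fixed positive characteristic.

\subsubsection*{Embedding problems} Call a surjection of finite groups $E\to H$ \emph{negligible over} a field $k$ if, for every extension $F/k$, every continuous homomorphism from the absolute Galois group of $F$ to $H$ lifts to $E$. For abelian kernels this is Serre's notion of a negligible class in degree $2$. A negligible surjection that does not split is a restriction on the profinite groups that can be absolute Galois groups. For instance, each case of the Massey vanishing conjecture of Mináč and Tân \cite{minac-tan} asserts that a certain surjection of $p$-groups is negligible.

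When the kernel is abelian and $k$ has enough roots of unity, Merkurjev and Scavia \cite{merkurjev-scavia} characterized the negligible surjections by a finite computation in group cohomology; central kernels had been treated by Gherman and Merkurjev \cite{gherman-merkurjev}. We show that no such criterion exists once the kernel is allowed to have nilpotency class $2$. Let $D$ be the dihedral group of order $8$.

\begin{theorem}\label{thm:negligible}
Let $k$ be either $\QQ$ or an algebraically closed field of characteristic $0$. There is no algorithm that decides, given a finite group $E$ of class $2$ and exponent $4$ and a surjection $E\to D\times D$, whether the surjection is negligible over $k$.
\end{theorem}

In \S\ref{sec:groups} we prove that the negligibility of an arbitrary surjection is equivalent to the liftability of all forms of one quotient singularity (Theorem~\ref{thm:universal}). Together with Theorem~\ref{thm:negligible}, this shows that the problems of Corollary~\ref{cor:main} stay undecidable if we allow only fields containing $\CC$.

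\subsubsection*{The method} Embedding problems as above can impose that certain Hilbert symbols in unknown square classes are trivial (\S\ref{sec:symbols}). It is not obvious that this is enough to express polynomial equations, since a square class retains very little of an element. The key is to reduce modulo $2$, where the logarithmic differential of a square class is well defined. We represent an element $z\in k(x,y)$ by the classes of $z$, $z-1$, $z-x$, $z-y$. Any four classes that satisfy the same Steinberg relations as these determine four concurrent lines in a projective $3$-space in characteristic $2$. Their common point plays the role of the first jet of $z$, and further Steinberg relations force such points to add and multiply correctly (\S\ref{sec:codes}).

In this way a projective scheme gives a system of symbols that is solvable if the scheme has a suitable point in characteristic $0$, and is solvable only if the scheme has a point in characteristic $2$. We close the gap between these two conditions in \S\ref{sec:main} for $k=\QQ$, and in \S\ref{sec:closed} for $k$ algebraically closed.

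Several ingredients have well-known precedents. The passage from symbols in mixed characteristic to logarithmic forms is due to Bloch and Kato \cite{bloch-kato}. Points are recovered from differential forms in Mochizuki's work \cite{mochizuki}, and fields are recovered from symbols through projective geometry by Bogomolov and Tschinkel \cite{BT}; see \cite{openai} for a recent version modulo a prime. These results use infinite Galois or Milnor groups, whereas we need finitely many classes. The linear algebra of \S\ref{sec:codes} is related to the description of Gaudin subalgebras in \cite{AFV}, and the arithmetic operations follow the idea of von Staudt's constructions. In \S\ref{sec:main} we use an argument of Pourchet \cite{pourchet} and Poonen's idea of taking traces of quaternions \cite{poonen}; for the use of quadratic forms to detect valuations on function fields, see \cite{KR95, BDD}. The construction in \S\ref{sec:closed} is a variant of that of Kim and Roush \cite{KR92} (see also \cite{eis04}), adapted so that it can be reduced modulo $2$.

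\section{Notations and conventions}\label{sec:notation}

We write $\Gamma_F$ for the absolute Galois group of a field $F$; homomorphisms out of it are continuous. A \emph{gerbe of type $G$} over $F$, for a finite group $G$, is a gerbe that becomes isomorphic to the classifying stack $\cB G$ over the separable closure. It is \emph{neutral} if it has an $F$-point.

For singularities we use the language of \cite[\S6]{BV}. A \emph{singularity} $(S,s)$ is a variety with tame quotient singularities together with a rational point. It is \emph{liftable} if $s$ comes from a rational point of a resolution. Two singularities are \emph{stably equivalent} if they have a common étale neighborhood over a common extension of their base fields, and an $R$-singularity is one whose stable equivalence class consists of liftable singularities. A \emph{$G$-singularity} is one that is stably equivalent to $(\Aff^d/G,[0])$ for some faithful representation of $G$ in characteristic prime to $|G|$. We need the following facts.

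\begin{enumerate}[\upshape (A)]
\item A singularity is liftable if and only if its fundamental gerbe, that is, the residual gerbe of the minimal stack at the marked point, is neutral. If the singularity is stably equivalent to $(\Aff^d/G,[0])$ and $G\subseteq\GL_d$ contains no pseudoreflexions, this gerbe is of type $G$ \cite[Lemma~6.3, Proposition~6.5]{BV}.
\item Let $F$ have characteristic $0$. The residual gerbe of a smooth projective curve over $\overline F$ with finite automorphism group $G$ is a gerbe of type $G$ over the field of moduli. It is neutral if and only if the curve is defined over that field \cite[\S3]{BV}. Conversely, every gerbe of type $G$ over $F$ is a residual gerbe of the stack of smooth projective curves over $F$. This is a theorem of Bragg and Lieblich \cite{bragg-lieblich}.
\end{enumerate}

If $F$ has characteristic $0$ and $a,b\in F^*$, we write $(a,b)=1$ when the conic $au^2+bv^2=1$ has an $F$-point, and hence infinitely many. This depends only on the square classes of $a$ and $b$. We have $(a,1)=(a,-a)=1$, and the Steinberg relation $(a,b)=1$ holds when $a+b=1$.

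\section{Embedding problems and quotient singularities}\label{sec:groups}

\subsection{Groups with trivial center}

Let $G$ be a finite group with trivial center. A homomorphism $\varphi\colon\Gamma_F\to\out G$ defines a gerbe
\[
\cG_\varphi=\spec F\times_{\cB\out G}\cB\aut G
\]
of type $G$, which is neutral if and only if $\varphi$ lifts to $\aut G$. All gerbes of type $G$ have this form. Indeed, they correspond to extensions of $\Gamma_F$ by $G$, and since the center is trivial such an extension is $\aut G\times_{\out G}\Gamma_F$, where $\Gamma_F\to\out G$ is the outer action.

\begin{lemma}\label{lem:tame}
Let $G$ have trivial center. If all gerbes of type $G$ in characteristic $0$ are neutral, the same holds in every characteristic prime to $|G|$.
\end{lemma}

\begin{proof}
Let $F$ have positive characteristic prime to $|G|$, and let $W$ be a complete discrete valuation ring of characteristic $0$ with residue field $F$. Any $\out G$-torsor over $F$ extends to $W$, so $\cG_\varphi$ extends to a tame proper gerbe over $W$. The generic fiber is neutral. By the Lang--Nishimura theorem for tame stacks \cite[Theorem~4.1]{valuative}, so is the closed fiber.
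\end{proof}

\subsection{The group attached to a surjection}

\begin{proposition}\label{prop:group}
From a surjection of finite groups $\pi\colon E\to H$ one can compute a finite group $G$ with trivial center and the following properties.
\begin{enumerate1}
\item For every field $k$, the surjection $\pi$ is negligible over $k$ if and only if $\aut G\to\out G$ is.
\item No faithful representation of $G$ in characteristic prime to $|G|$ contains a pseudoreflexion.
\end{enumerate1}
\end{proposition}

\begin{proof}
Set $T=\mathrm{Sp}_{2n}(\FF_2)$, with $n\ge5$ and $n^2\ge|E|$. This group is simple, has no outer automorphisms, has Sylow $2$-subgroups of order $2^{n^2}$, and contains the symmetric group on $2n+2$ letters \cite[Chapter~3]{wilson}.

Suppose that $X$ is a non-empty finite set and $L\subseteq\sym X$ is a subgroup. Then $T^X$ has trivial centralizer in $T^X\rtimes L$, and is its socle. Also $\aut(T^X)=T^X\rtimes\sym X$. Hence $T^X\rtimes L$ has trivial center, and restriction to the socle gives
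\begin{equation}\label{eq:aut}
\aut(T^X\rtimes L)=T^X\rtimes \mathrm{N}_{\sym X}(L).
\end{equation}

Let $N=\ker\pi$, let $E$ act on itself by left translations, and put
\[
E_1=T^E\rtimes E,\qquad N_1=T^E\rtimes N .
\]
By \eqref{eq:aut} we have $E_1\subseteq\aut N_1\subseteq T^E\rtimes\sym E$. Choose $2$-subgroups $U_e\subseteq T$, for $e\in E$, of pairwise different orders, and put $U=\prod_e U_e\subseteq T^E$. Since $T^E$ is a minimal normal subgroup of $E_1$, the action of $E_1$ on $X=E_1/U$ is faithful. Define
\[
G=T^X\rtimes N_1,\qquad M=\mathrm{N}_{\sym X}(N_1)\supseteq E_1 .
\]
Then $G$ has trivial center, $\aut G=T^X\rtimes M$ and $\out G=M/N_1$.

We claim that the conjugation map $r\colon M\to\aut N_1$ has image $E_1$. It is the identity on $E_1$. The stabilizers in $N_1$ of the points of $X$ are the $E_1$-conjugates of $U$, and $M$ permutes them. So for each $m\in M$ there is $g\in E_1$ such that $g^{-1}r(m)$ preserves $U$. The image of $g^{-1}r(m)$ in $\sym E$ must preserve the function $e\mapsto|U_e|$, so it is trivial, and $r(m)\in gT^E\subseteq E_1$.

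Thus the homomorphisms
\[
E\subseteq E_1\subseteq M\subseteq\aut G,\qquad \aut G\longrightarrow M\overset{r}\longrightarrow E_1\longrightarrow E
\]
make $E\to H$ a retract of $\aut G\to\out G$. If the second surjection is negligible, then so is the first. Conversely, $r$ is the identity on $N_1$, so $M=E_1\times_H\out G$. Therefore a homomorphism $\Gamma_F\to\out G$ lifts to $M\subseteq\aut G$ as soon as its composite with $\out G\to H$ lifts to $E\subseteq E_1$. This proves (1).

For (2), let $V$ be a faithful representation and $g\in G$ a pseudoreflexion. Then $\det g\ne1$, so $g$ does not belong to the perfect group $T^X$. Hence $g$ conjugates some factor $T'$ of $T^X$ to a different factor. The group $T'$ contains a non-abelian subgroup $C$ of order $55$; let $s_1,s_2$ be generators. The commutators $s_igs_i^{-1}g^{-1}$ generate a subgroup $C'\subseteq C\times gCg^{-1}$ that surjects onto $C$. Each of these two commutators is a product of two pseudoreflexions, so $V^{C'}$ has codimension at most $4$. Thus $C'$ has a faithful representation of dimension at most $4$. The degrees of the absolutely irreducible representations of $C'$ divide $55^2$, so this representation is geometrically a sum of characters. Then $C'$ is abelian, a contradiction.
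\end{proof}

\begin{theorem}\label{thm:universal}
Let $\pi$ and $G$ be as in Proposition~\ref{prop:group}, and let $k$ be a field of characteristic $0$. The following conditions are equivalent.
\begin{enumerate1}
\item The surjection $\pi$ is negligible over $k$.
\item Every gerbe of type $G$ over an extension of $k$ is neutral.
\item Every $G$-singularity over an extension of $k$ is liftable.
\item Every singularity over an extension of $k$ that is stably equivalent to $(V_G/G,[0])$ is liftable.
\item For every extension $F/k$, every smooth projective curve over $\overline F$ with automorphism group $G$ is defined over its field of moduli.
\end{enumerate1}
If they hold for $k=\QQ$, then $G$ is $R_d$ for all $d$.
\end{theorem}

\begin{proof}
Conditions (1) and (2) are equivalent by Proposition~\ref{prop:group}(1) and the description of gerbes of type $G$. Conditions (2) and (5) are equivalent by (B). By (A) and Proposition~\ref{prop:group}(2), condition (2) implies (3); the same argument, with Lemma~\ref{lem:tame}, gives the last assertion. The action of $G$ on $V_G$ is faithful, so (3) implies (4).

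Assume (4), and take $\varphi\colon\Gamma_F\to\out G$. The stack $\spec F\times_{\cB\out G}[V_G/\aut G]$ is a form of $[V_G/G]$. Its moduli space $S$ is a form of $V_G/G$, and the origin gives a point $s\in S(F)$. Since $G$ contains no pseudoreflexions, this stack is the minimal stack of $S$. So the fundamental gerbe of $(S,s)$ is $\cG_\varphi$, which is then neutral by (A). This proves (2).
\end{proof}

\section{Systems of symbols}\label{sec:symbols}

In this section and the next, $k$ is a field of characteristic $0$ and $K=k(x,y)$.

\subsection{From symbols to groups}

\begin{definition}
A \emph{system of symbols} $\Sigma$ is a finite list of equations $(\mu,\mu')=1$, where $\mu$ and $\mu'$ are monomials in finitely many unknowns and in the four \emph{parameters} $x$, $1-x$, $y$, $1-y$. A \emph{solution in $K$} is an assignment of elements of $K^*$ to the unknowns that satisfies all the equations.
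\end{definition}

\begin{proposition}\label{prop:symbols}
From $\Sigma$ one can compute a surjection $\pi\colon E\to D\times D$, with $E$ finite of class $2$ and exponent $4$, such that for every field $k$ of characteristic $0$, the surjection $\pi$ is negligible over $k$ if and only if $\Sigma$ has a solution in $k(x,y)$.
\end{proposition}

\begin{proof}
View $D$ as the group of unipotent upper triangular $3\times3$ matrices over $\FF_2$, and let $\rho\colon D\to\FF_2^2$ give the two entries just above the diagonal. The class of this central extension is the cup product of the two coordinates. So the homomorphism $\Gamma_F\to\FF_2^2$ associated with $a,b\in F^*$ by Kummer theory lifts to $D$ if and only if $(a,b)=1$.

Let $(\mu_i,\mu_i')=1$, for $1\le i\le m$, be the equations of $\Sigma$. We may assume that the first two are $(x,1-x)=1$ and $(y,1-y)=1$. Let $V$ be an $\FF_2$-vector space with one coordinate for each parameter and each unknown, so that monomials define linear forms on $V$. Put
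\[
E=\{(v,g_1,\dots,g_m)\in V\times D^m\mid \rho(g_i)=(\mu_i(v),\mu_i'(v))\text{ for all }i\},
\]
and let $\pi$ be the projection to $(g_1,g_2)$, which is surjective.

A homomorphism $\Gamma_F\to D\times D$ determines square classes $a_1,b_1,a_2,b_2$ with $(a_i,b_i)=1$, and all such quadruples occur. It lifts to $E$ if and only if $\Sigma$ has a solution in $F$ when the parameters are replaced by $a_1,b_1,a_2,b_2$. Taking $F=K$, we get one implication.

Conversely, fix a solution in $K$, together with a $K$-point on each of the corresponding conics. These specialize at all points $(\xi_1,\xi_2)\in F^2$ outside a curve. Since $(a_i,b_i)=1$, there are infinitely many $\xi_i\in F$ such that $\xi_i$ is in the class $a_i$ and $1-\xi_i$ is in the class $b_i$. A product of two infinite subsets of $F$ is Zariski dense in the plane, so we get the required solution in $F$.
\end{proof}

\subsection{Reduction modulo $2$}

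Fix a valuation on $k$ whose residue field $k_0$ has characteristic $2$. Give $K$ the Gauss valuation, with residue field $\kappa=k_0(x,y)$, and put $\Omega=\kappa\,dx\oplus\kappa\,dy$. Each $f\in K^*$ becomes a unit after multiplication by a constant. The reduction $\bar f$ of this unit is well defined up to $k_0^*$. The homomorphism
\[
\delta\colon K^*\longrightarrow\Omega,\qquad \delta f=d\bar f/\bar f,
\]
is the reduction of $f\mapsto df/f$, and it kills squares.

\begin{lemma}\label{lem:dlog}
If $(f,g)=1$, then $\delta f\wedge\delta g=0$.
\end{lemma}

\begin{proof}
After multiplying $f$ and $g$ by squares, we may assume that $f+g=1$. Then $df/f\wedge dg/g=0$, and we reduce this identity.
\end{proof}

We will want to use $-1$ and $x-y$ in our monomials, although they are not parameters. From now on every system contains two special unknowns $\epsilon$, $\sigma$, and the equations
\[
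(\epsilon x,x)=(\epsilon y,y)=(\sigma x,xy)=\bigl(\sigma(1-y),(1-x)(1-y)\bigr)=1 .
\]
These hold for $\epsilon=-1$ and $\sigma=x-y$, and we give $\epsilon$ and $\sigma$ these values whenever we construct a solution. In an arbitrary solution, Lemma~\ref{lem:dlog} shows that $\delta\epsilon$ has zero wedge product with $\delta x$ and $\delta y$. Similarly, $\delta\sigma-\delta(x-y)$ has zero wedge product with the two forms
\[
\frac{dx}{x}+\frac{dy}{y},\qquad \frac{dx}{1+x}+\frac{dy}{1+y},
\]
which are linearly independent. Hence $\delta\epsilon=\delta(-1)=0$ and $\delta\sigma=\delta(x-y)$.

Put $\Phi=\{0,1,x,y\}$. Inside a system, we read $-1$, and the difference of any two distinct elements of $\Phi$, as the obvious monomial in $\epsilon$, $\sigma$ and the parameters. We have just seen that in any solution this monomial has the same image under $\delta$ as the element it stands for.

\section{The projective geometry of square classes}\label{sec:codes}

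We now build some systems of symbols. For each of them we exhibit certain solutions, and then prove a property of all solutions in $K$. When several systems are combined, their auxiliary unknowns are taken to be distinct.

\subsection{Codes}

Let $J=\kappa\oplus\Omega$, considered as a $\kappa$-algebra in which $\Omega$ is an ideal of square zero. Its dimension is $3$, and we view it as the affine part of a projective space $\PP^3$ over $\kappa$. For $f\in K^*$ put
\[
e(f)=(1,\delta f)\in J .
\]
Then $e(fg)=e(f)e(g)$ and $e(f)^2=1$. Two vectors $e(f)$, $e(g)$ are proportional only if they are equal. Lemma~\ref{lem:dlog} gives
\begin{equation}\label{eq:dependent}
(fu,-gu)=1\ \Longrightarrow\ e(f),\ e(g),\ e(u)\text{ are linearly dependent.}
\end{equation}
For $p\in\Phi$ put $\hat p=(p,dp)\in J$. These four points are not coplanar, and $\hat q-\hat p=(q-p)\,e(q-p)$ for $p\neq q$.

A \emph{code} is a quadruple of unknowns $c=(c_p)_{p\in\Phi}$. Whenever a code appears in a system, we include the equations
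\begin{equation}\label{eq:code}
\bigl((q-p)c_p,\,-(q-p)c_q\bigr)=1\qquad(p,q\in\Phi,\ p\ne q).
\end{equation}
For $z\in K$, define $c(z)$ by $c(z)_p=z-p$ if $z\ne p$, and $c(z)_p=1$ if $z=p$. This satisfies \eqref{eq:code}. Indeed, if $z$ is $p$ or $q$ one of the entries is a square, and otherwise we use the Steinberg relation for $\frac{z-p}{q-p}+\frac{q-z}{q-p}=1$.

Given any solution of \eqref{eq:code}, let $\ell_p\subseteq\PP^3$ be the line through $\hat p$ with direction $e(c_p)$.

\begin{lemma}\label{lem:code}
The four lines $\ell_p$ have exactly one common point $\hat c$. It lies at infinity if and only if the four forms $\delta c_p$ are equal.
\end{lemma}

\begin{proof}
By \eqref{eq:dependent}, the vectors $\hat q-\hat p$, $e(c_p)$, $e(c_q)$ are dependent, so $\ell_p$ meets $\ell_q$. Lines in $\PP^3$ that meet pairwise are coplanar or concurrent. Ours are not coplanar, because the points $\hat p$ are not. In particular they are not all equal, so the common point is unique. The last assertion follows.
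\end{proof}

We say that $c$ is \emph{finite} if $\hat c\in J$. In this case the first component of $\hat c$, which is an element of $\kappa$, is the \emph{value} of $c$. For $p\in\Phi$ we can regard $c(p)$ as a quadruple of monomials. We use it as a code, denoted simply by $p$; it is finite, and its point is $\hat p$.

For two codes $c$, $c'$ and a monomial $u$, let $\Dir(c,c';u)$ be the system
\[
(uc_p,-uc'_p)=1\qquad(p\in\Phi).
\]

\begin{lemma}\label{lem:dir}\hfil
\begin{enumerate1}
\item The system $\Dir(c(z),c(z');u)$ is satisfied if $z=z'$, and also if $z\neq z'$ and $u$ is in the square class of $z-z'$.
\item In any solution of $\Dir(c,c';u)$ with $c'$ finite, $\hat c$ lies on the projective line through $\hat c'$ with direction $e(u)$.
\end{enumerate1}
\end{lemma}

\begin{proof}
(1) If $z=z'$, use $(a,-a)=1$. Suppose $z\ne z'$. If $p$ is $z$ or $z'$, one of the entries is a square. Otherwise use $\frac{z-p}{z-z'}+\frac{p-z'}{z-z'}=1$.

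(2) We may assume $\hat c\ne\hat c'$. Let $\ell$ be the line joining these points; it is not at infinity. If $\hat p\notin\ell$, the lines from $\hat p$ to $\hat c$ and to $\hat c'$ are distinct. So $e(c_p)$ and $e(c'_p)$ are a basis for the directions of the plane spanned by $\hat p$ and $\ell$. By \eqref{eq:dependent}, $e(u)$ is parallel to this plane. The points $\hat p$ are not coplanar, so we obtain at least two different planes through $\ell$ in this way. Hence $e(u)$ is parallel to $\ell$.
\end{proof}

\subsection{Ring operations}

We derive all operations from the affine combination
\[
\tau(z_0,z_1,w)=z_0+w(z_1-z_0).
\]
For codes $a,b,c,c'$, define $\Comb(a,b,c;c')$ as follows. It has an auxiliary unknown $u$ and auxiliary codes $m^x$, $m^y$. Setting $m^0=a$ and $m^1=b$, it consists of
\begin{gather*}
\Dir(b,a;u),\\
\Dir(m^p,a;pu),\quad\Dir(m^p,b;(p-1)u)\qquad(p=x,y),\\
\Dir(c',m^p;c_pu)\qquad(p\in\Phi).
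\end{gather*}

\begin{lemma}\label{lem:comb}\hfil
\begin{enumerate1}
\item For all $z_0,z_1,w\in K$, the system $\Comb\bigl(c(z_0),c(z_1),c(w);c(\tau(z_0,z_1,w))\bigr)$ has a solution.
\item In any solution with $a,b,c$ finite, $c'$ is finite and $\hat c'=\tau(\hat a,\hat b,\hat c)$ in $J$.
\end{enumerate1}
\end{lemma}

\begin{proof}
(1) Take $m^p=c(\tau(z_0,z_1,p))$. Take $u=z_1-z_0$ if this is not zero, and $u=1$ otherwise. Then apply Lemma~\ref{lem:dir}(1).

(2) We apply Lemma~\ref{lem:dir}(2) repeatedly. First, $\Delta=\hat b-\hat a$ belongs to $\kappa\,e(u)$. Let $p$ be $x$ or $y$. The point $\hat m^p$ lies on the line through $\hat a$ with direction $e(pu)$, and on the line through $\hat b$ with direction $e((p-1)u)$. These directions are different. Both lines contain $\hat a+\hat p\Delta$, because
\[
\hat p\Delta\in\kappa\,e(p)e(u),\qquad(\hat p-1)\Delta\in\kappa\,e(p-1)e(u).
\]
So $\hat m^p=\hat a+\hat p\Delta$, and this is trivially true for $p=0,1$ as well.

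Now $\hat c'$ lies on the four lines through the points $\hat m^p$ with directions $e(c_pu)$. The directions are not all equal, since $c$ is finite. Each of the lines contains $\hat a+\hat c\Delta$, because $(\hat c-\hat p)\Delta\in\kappa\,e(c_p)e(u)$. Hence $\hat c'=\hat a+\hat c\Delta$.
\end{proof}

We have the identities
\[
fg=\tau(0,f,g),\qquad 1-x=\tau(1,0,x),\qquad x(1-x)(f+g)=\tau\bigl(xf,(1-x)g,x\bigr).
\]
Let $f$ be a polynomial in $x,y,Z_1,\dots,Z_n$ with non-negative integer coefficients. By induction, for all large $N$ the polynomial $(x(1-x))^Nf$ can be obtained from $0,1,x,y,Z_1,\dots,Z_n$ by iterating $\tau$. Use one auxiliary code and one copy of $\Comb$ for each step. We get a system, with input codes $c^1,\dots,c^n$ and an output code $m$, which we say \emph{computes} $(x(1-x))^Nf$. By Lemma~\ref{lem:comb} it has the following two properties.

\begin{itemize}
\item For all $z_i\in K$, there is a solution with $c^i=c(z_i)$ and $m=c\bigl((x(1-x))^Nf(z)\bigr)$.
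\item In any solution with finite inputs, $m$ is finite and
\[
\hat m=(\hat x(1-\hat x))^Nf(\hat x,\hat y,\hat c^1,\dots,\hat c^n).
\]
\end{itemize}

\begin{lemma}\label{lem:zero}
From $f\in\ZZ[x,y][Z_1,\dots,Z_n]$ one can compute a system of symbols $\Zero_f(c^1,\dots,c^n)$ with the following properties.
\begin{enumerate1}
\item If $z\in K^n$ and $f(z)=0$, there is a solution with $c^i=c(z_i)$.
\item In any solution in which the $c^i$ are finite, their values form a zero of $f$ in $\kappa^n$.
\end{enumerate1}
\end{lemma}

\begin{proof}
Write $f=f_+-f_-$, where $f_+$ and $f_-$ have non-negative coefficients. Combine systems computing $(x(1-x))^Nf_+$ and $(x(1-x))^Nf_-$, with the same $N$, the same inputs and the same output. For (2), apply the ring homomorphism $J\to\kappa$.
\end{proof}

\subsection{Homogeneous coordinates}

Lemma~\ref{lem:zero} says nothing about codes that are not finite. To get around this we work with projective equations.

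Let $\Inv(c,c')$ be the following system, with an auxiliary code $m$:
\[
\Dir(m,1;-c_0c_x),\qquad\Dir(m,x;-xc_0c_1),\qquad\Dir(c',m;(1-x)c'_0).
\]

\begin{lemma}\label{lem:inv}
For $z\in K^*$, the system $\Inv(c(z),c(1/z))$ has a solution. In any solution of $\Inv(c,c')$, at least one of $c$ and $c'$ is finite.
\end{lemma}

\begin{proof}
For the first assertion take $m=c(x/z)$, and apply Lemma~\ref{lem:dir}(1). For the second, suppose that $c$ is not finite. Then $e(c_0)=e(c_1)=e(c_x)$, so $\hat m$ lies on two lines with the distinct directions $e(1)$ and $e(x)$. Hence $m$ is finite. It follows that $\hat c'$ lies on a line with direction $e((1-x)c'_0)$. By definition it also lies on a line with direction $e(c'_0)$, which is different. So $c'$ is finite.
\end{proof}

Fix $n$, and take codes $c^{ij}$ for $0\le i,j\le n$, where $c^{jj}$ is the code $1$. Let $\Ratio_n$ be the union of the systems $\Inv(c^{ij},c^{ji})$ and $\Comb(0,c^{ij},c^{jl};c^{il})$, for all $i,j,l$.

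\begin{lemma}\label{lem:ratio}
For $z_0,\dots,z_n\in K^*$, the system $\Ratio_n$ has a solution with $c^{ij}=c(z_i/z_j)$. In any solution, there is an index $j$ such that $c^{0j},\dots,c^{nj}$ are all finite.
\end{lemma}

\begin{proof}
The first assertion follows from Lemmas~\ref{lem:comb} and~\ref{lem:inv}. Given a solution, write $i\preceq j$ when $c^{ij}$ is finite. By the same lemmas this relation is transitive and total, so it has a greatest element.
\end{proof}

\begin{proposition}\label{prop:projective}
From homogeneous polynomials $f_1,\dots,f_r\in\ZZ[x,y][Z_0,\dots,Z_n]$ one can compute a system of symbols $\Sigma$, independent of $k$, with the following properties.
\begin{enumerate1}
\item If the $f_l$ have a common zero in $(K^*)^{n+1}$, then $\Sigma$ has a solution in $K$.
\item If $\Sigma$ has a solution in $K$, then the $f_l$ have a common zero in $\PP^n(\kappa)$.
\end{enumerate1}
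\end{proposition}

\begin{proof}
Add to $\Ratio_n$ the systems $\Zero_{f_l}(c^{0j},\dots,c^{nj})$, for all $j$ and $l$. Then apply Lemmas~\ref{lem:zero} and~\ref{lem:ratio}, noting that $c^{jj}$ has value $1$.
\end{proof}

\section{The main theorem}\label{sec:main}

In this section $k=\QQ$, with the $2$-adic valuation. So $K=\QQ(x,y)$ and $\kappa=\FF_2(x,y)$. We prove the following.

\begin{theorem}\label{thm:Q}
From a finite system of polynomial equations with coefficients in $\FF_2[x]$ one can compute a system of symbols that has a solution in $\QQ(x,y)$ if and only if the given system has a solution in $\FF_2(x)$.
\end{theorem}

A solution in characteristic $2$ lifts only to an approximate solution in characteristic $0$. We will absorb the error in codes that can be forced to be finite.

\subsection{Reduction to projective equations}

\begin{lemma}\label{lem:projective}
From a finite system of polynomial equations with coefficients in $\FF_2[x]$ one can compute homogeneous polynomials $f_1,\dots,f_r\in\FF_2[x][Z_0,\dots,Z_n]$ such that the following are equivalent.
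\begin{enumerate1}
\item The system has a solution in $\FF_2(x)$.
\item The $f_l$ have a common zero in $\PP^n(\FF_2(x))$.
\item The $f_l$ have a common zero $(z_0,\dots,z_n)$ with $z_i\in\FF_2[x]$ and $z_i(0)=z_i(1)=1$ for all $i$.
\end{enumerate1}
\end{lemma}

\begin{proof}
Put $F=\FF_2(x)$, $t_1=x(x+1)$ and $t_2=(x^3+x+1)(x^3+x^2+1)$. Let $B_i$ be the cyclic quaternion algebra $(\FF_4(x)/F,t_i)$. It ramifies at the places of odd degree where $t_i$ has odd valuation, that is, at the two zeros of $t_i$. Let $O_i\subseteq F$ be the ring of functions that are regular at these two places.

Every $g\in t_iO_i$ is the reduced trace of an element of $B_i$ of reduced norm $t_i$. For $g=0$, take the standard generator with square $t_i$. For $g\ne0$, the polynomial $Z^2+gZ+t_i$ is separable, and it is Eisenstein at both ramified places. By the Albert--Brauer--Hasse--Noether theorem, the field that it defines embeds in $B_i$, and a root is the element we want.

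By weak approximation $F=O_1+O_2$. So every element of $F$ has the form
\[
\trd(\alpha_1)/t_1+\trd(\alpha_2)/t_2,\qquad\alpha_i\in B_i,\quad\nrd\alpha_i=t_i .
\]
Let $Q_i\subseteq\PP^4_F$ be the quadric $\nrd\alpha=t_iw^2$. It has no $F$-point with $w=0$, since $B_i$ is a division algebra. Substitute an expression as above for each unknown of the system, and homogenize. We obtain a closed subscheme $Y$ of a power of $Q_1\times Q_2$, such that $Y(F)\ne\emptyset$ if and only if (1) holds. Embed $Y$ in some $\PP^m_F$ by the Segre map.

Let $\psi$ be the norm form of $\FF_{2^{m+1}}/\FF_2$. Consider $\psi$ and the forms $\psi+x(x+1)\mu$, where $\mu$ runs over the monomials of degree $m+1$. They span all forms of this degree over $F$, so they define a closed embedding $Y\subseteq\PP^n_F$. Let the $f_l$ be equations for the image, with denominators cleared. A point of $\PP^m(F)$ is represented by polynomials with no common factor. On such a vector, all our forms give polynomials equal to $1$ at $x=0$ and at $x=1$. Hence (2) is equivalent to (3).
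\end{proof}

\subsection{Sums of four squares}

Put
\[
t=x^2+x+2,\qquad A=\{h_1/h_2\mid h_1,h_2\in\ZZ[x],\ h_2(0)h_2(1)\text{ is odd}\}.
\]
The set $A$ is a subring of $\QQ(x)$. Let $\HH$ be the Hamilton quaternion algebra over $\QQ$; it ramifies at $2$ and $\infty$. Sums of four squares are the reduced norms from $\HH$, so they are closed under products.

\begin{lemma}\label{lem:squares}\hfil
\begin{enumerate1}
\item If $h\in A$, then $1+2th^2$ is a sum of four squares in $\QQ(x)$.
\item If $f\in K^*$ is a sum of four squares, then $\delta f\ne\delta t$.
\end{enumerate1}
\end{lemma}

\begin{proof}
(1) Write $h=h_1/h_2$, with $h_1,h_2$ coprime in $\ZZ[x]$ and $h_2(0)h_2(1)$ odd. It is enough to treat $g=h_2^2+2th_1^2$. The irreducible polynomial $t$ does not divide $h_2$, since $t(0)$ is even. So $g$ and $h_2$ have no common root, and every root $\theta$ of $g$ satisfies
\begin{equation}\label{eq:root}
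2t(\theta)h(\theta)^2=-1 .
\end{equation}
There is no such real $\theta$, because $t$ is positive.

Suppose that $\theta$ lies in an extension of $\QQ_2$ of odd degree, with normalized valuation $v$. Then $v(2)$ is odd, so $v(t(\theta))$ is odd by \eqref{eq:root}. This excludes $v(\theta)<0$, in which case $v(t(\theta))=2v(\theta)$. Hence $\theta$ is integral and $v(t(\theta))>0$, so $\theta$ reduces to $0$ or $1$. Then $h_2(\theta)$ is a unit, and the left side of \eqref{eq:root} has positive valuation, which is absurd.

Thus, for each root $\theta$, the number field $\QQ(\theta)$ has even local degrees at $2$ and at $\infty$, and so it splits $\HH$. If its degree is $2s$, it embeds in the matrix algebra $\mathrm{M}_s(\HH)$. The minimal polynomial of $\theta$ is then the reduced norm of $x-\theta\in\mathrm{M}_s(\HH\otimes\QQ(x))$. By row reduction it is also a reduced norm from $\HH\otimes\QQ(x)$, that is, a sum of four squares. The leading coefficient of $g$ is a positive integer, so $g$ is a product of sums of four squares.

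(2) Put $\nu(a,b)=a^2+ab+b^2$. Over $\QQ_2$ the norm form of $\HH$ is isometric to $\nu\perp(-2)\nu$. So $f=\nu(a,b)-2\nu(a',b')$ in $\QQ_2(x,y)$. The form $\nu$ is anisotropic over $\kappa$, so its non-zero values have even Gauss valuation. Hence exactly one of the two terms dominates, and $\bar f$ is a value of $\nu$ over $\kappa$. As $\nu$ is anisotropic over $\FF_2(y)$, the order of $\bar f$ along $x=0$ is even. If $\delta f=\delta t$, then $\bar f/\bar t$ has zero differential, so it is a square in $\kappa$. This is impossible, because $\bar t=x(x+1)$ has order $1$.
\end{proof}

Being a sum of four squares can be expressed by symbols. Namely, $f\in K^*$ is such a sum if and only if there are $u_1,u_2\in K^*$ with
\begin{equation}\label{eq:four}
(u_1,u_1)=(u_2,u_2)=(fu_1,fu_2)=1 .
\end{equation}
Indeed, the first two equations say that $u_1$ and $u_2$ are sums of two squares, and the third says that $f=u_1a^2+u_2b^2$ for some $a,b\in K$. Conversely, write $f=u_1+u_2$, where each $u_i$ is a sum of two squares; if one of them is zero, use $u_1=u_2=f$ instead.

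For a code $c$, define $\Fin(c)$ as follows. Take a system without inputs that computes $(x(1-x))^Nt$ for some even $N$, and let $m$ be its output. Add the equations \eqref{eq:four} for the monomial $f=c_0c_1m_0$.

\begin{lemma}\label{lem:fin}
For every non-zero $h\in A$, the system $\Fin(c(-2th^2))$ has a solution. In any solution of $\Fin(c)$, the code $c$ is finite.
\end{lemma}

\begin{proof}
Put $w=-2th^2$; this is neither $0$ nor $1$. Take $m=c((x(1-x))^Nt)$. Up to a square, $c_0c_1m_0$ is
\[
w(w-1)t=2t^2h^2(1+2th^2),
\]
which is a sum of four squares by Lemma~\ref{lem:squares}(1).

In an arbitrary solution, $\hat m=(\hat x(1-\hat x))^Nt(\hat x)$ is a non-zero element of $\kappa\,e(t)$, since $N$ is even. It also lies on the line through $0$ with direction $e(m_0)$. So $\delta m_0=\delta t$. If $c$ were not finite, we would have $\delta c_0=\delta c_1$, and hence $\delta(c_0c_1m_0)=\delta t$. This contradicts Lemma~\ref{lem:squares}(2).
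\end{proof}

\subsection{The proofs of Theorems \ref{thm:Q} and \ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
Take the polynomials of Lemma~\ref{lem:projective}, and lift them to homogeneous polynomials $f_l\in\ZZ[x][Z_0,\dots,Z_n]$. Put
\[
g_l=t\,f_l(Z_0,\dots,Z_n)^5-2(W_--W_+),
\]
where $W_-$ and $W_+$ are new variables. Let $\Sigma$ consist of $\Ratio_n$ and, for each pair $(j,l)$, of two new codes $b^-$, $b^+$ and the systems
\[
\Fin(b^-),\qquad\Fin(b^+),\qquad\Zero_{g_l}(c^{0j},\dots,c^{nj},b^-,b^+).
\]

Suppose that the given system has a solution in $\FF_2(x)$. Lift a zero as in Lemma~\ref{lem:projective}(3) to polynomials $z_i\in\ZZ[x]$. These are units of $A$, and $f_l(z)\in2\ZZ[x]$. Set $c^{ij}=c(z_i/z_j)$. For a pair $(j,l)$, write $f_l(z/z_j)=2a$ with $a\in A$, and put
\[
h=2a^5,\qquad w_\pm=-2t(h\pm1)^2 .
\]
The elements $h\pm1$ of $A$ are not zero, and
\[
2(w_--w_+)=16th=t(2a)^5 .
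\]
So $g_l(z/z_j,w_-,w_+)=0$. Set $b^\pm=c(w_\pm)$. By Lemmas~\ref{lem:zero}, \ref{lem:ratio} and~\ref{lem:fin}, these assignments extend to a solution of $\Sigma$.

Conversely, take any solution of $\Sigma$ in $K$. By Lemma~\ref{lem:ratio}, there is a $j$ such that all the $c^{ij}$ are finite; let $\zeta_i\in\kappa$ be their values, so that $\zeta_j=1$. All the codes $b^\pm$ are finite by Lemma~\ref{lem:fin}. Since $\kappa$ has characteristic $2$, Lemma~\ref{lem:zero} gives $\bar t\,f_l(\zeta)^5=0$ for all $l$. So the $f_l$ have a common zero in $\PP^n(\FF_2(x)(y))$. This extends to a morphism from $\PP^1_{\FF_2(x)}$, and evaluating at $y=0$ we get a common zero in $\PP^n(\FF_2(x))$. We conclude by Lemma~\ref{lem:projective}.
\end{proof}

Theorem~\ref{thm:negligible} for $k=\QQ$ follows from Theorem~\ref{thm:Q}, Proposition~\ref{prop:symbols} and Videla's theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
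By Theorem~\ref{thm:Q} and Proposition~\ref{prop:symbols}, we can compute a surjection $\pi$ that is negligible over $\QQ$ if and only if (1) holds. Let $G$ be the group attached to $\pi$ in Proposition~\ref{prop:group}. By Theorem~\ref{thm:universal}, conditions (1), (4) and (5) are equivalent, and they imply (2). By definition (2) implies (3), and (3) implies (4).
\end{proof}

\section{Algebraically closed base fields}\label{sec:closed}

It remains to prove Theorem~\ref{thm:negligible} when $k$ is algebraically closed. Extend the $2$-adic valuation to $k$; the residue field $k_0$ is then algebraically closed. Sums of squares give no information now. Instead we construct projective schemes for which the two implications of Proposition~\ref{prop:projective} become equivalences.

Put $\cO=\ZZ[(1+\sqrt{-7})/2]$. By Denef's theorem \cite{denef}, no algorithm decides whether a system of polynomial equations has a solution in $\cO$. One may take the coefficients in $\ZZ$, by adding an unknown root of $Z^2-Z+2$: the two choices of a root give conjugate systems. In view of Proposition~\ref{prop:symbols}, the following result therefore completes the proof of Theorem~\ref{thm:negligible}.

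\begin{theorem}\label{thm:C}
From a finite system of polynomial equations over $\ZZ$ one can compute a system of symbols that has a solution in $k(x,y)$ if and only if the given system has a solution in $\cO$.
\end{theorem}

\subsection{A family of cubic surfaces}

Let $C$ be the elliptic curve over $\ZZ_{(2)}$ with equation
\[
Y^2Z+XYZ=X^3-X^2Z-2XZ^2-Z^3 .
\]
Its discriminant is $-343$ and its $j$-invariant is $-3375$. So it has complex multiplication by $\cO$, and its reduction is ordinary. Hence its endomorphism ring is $\cO$ both over $k$ and over $k_0$. In either characteristic, the function $f=X/Y$ has a simple zero at the origin $O$.

Let $\Lambda$ be the localization of $\ZZ[x,y]$ at the prime ideal $(2)$. Let $\Lambda'$ be obtained by adjoining the ordinates of two points $P_1$, $P_2$ of $C$ with abscissas $x$ and $y$. It is a finite étale Galois extension of $\Lambda$ of degree $4$. Its group is generated by two involutions $\iota_1,\iota_2$, where $\iota_i$ changes the sign of $P_i$ and fixes the other point.

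Let $k'$ be either $k$ or $k_0$. Then $L=k'(x,y)\otimes_\Lambda\Lambda'$ is the function field of $(C\times C)_{k'}$. A rational map between abelian varieties is a homomorphism followed by a translation, so
\begin{equation}\label{eq:points}
C(L)=C(k')\oplus\cO P_1\oplus\cO P_2 .
\end{equation}

Define $\cZ\subseteq C\times C\times\PP^3$ by the equation
\[
Y'\bigl(Y^2U_0^3+XYU_1^3+X^2U_2^3-3XYU_0U_1U_2\bigr)=Y^2X'U_3^3,
\]
where $X,Y$ are coordinates on the first factor and $X',Y'$ on the second. Let $(Q,Q')$ be a point of $C\times C$ with $XYY'\ne0$, and put $\alpha=f(Q)$, $\beta=f(Q')$. The fiber $\cZ_{Q,Q'}$ is the cubic surface
\begin{equation}\label{eq:norm}
\mathrm{Norm}\bigl(U_0+U_1\alpha^{1/3}+U_2\alpha^{2/3}\bigr)=\beta U_3^3 .
\end{equation}

\begin{lemma}\label{lem:cubic}
Let $a,b,c\in\cO$, and put $Q=2aP_1+2P_2$, $Q'=2cP_1+2bP_2$ in $C(L)$.
\begin{enumerate1}
\item If $c=ab$, then $\cZ_{Q,Q'}(L)\ne\emptyset$.
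\item If $c\ne ab$ and $k'=k_0$, then $\cZ_{Q,Q'}(L)=\emptyset$.
\end{enumerate1}
\end{lemma}

\begin{proof}
The point $Q$ is not constant, and $Q'$ is either not constant or equal to $O$. So $XYY'\ne0$, and the fiber is given by \eqref{eq:norm}.

(1) We have $Q'=bQ$, so $\alpha$ and $\beta$ lie in the subfield of $L$ generated over $k'$ by the coordinates of $Q$. This has transcendence degree $1$. By Tsen's theorem, a cubic form in four variables over it has a non-trivial zero.

(2) Put $P=aP_1+P_2$. Then $(P_1,P)$ is an automorphism of $C\times C$, and
\[
Q=2P,\qquad Q'=2(c-ab)P_1+2bP .
\]
Consider the valuation of $L$ along the divisor $P=O$; its residue field is $k_0(C)$. The valuation of $\alpha$ is the inseparable degree of multiplication by $2$, which is $2$. So $L(\alpha^{1/3})$ is a totally ramified cubic field extension of $L$. In particular \eqref{eq:norm} has no point with $U_3=0$, and a unit that is a norm reduces to a cube.

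The element $\beta$ is a unit, and its reduction is the pullback of $f$ by the non-zero endomorphism $2(c-ab)$. The order of this function at $O$ is the inseparable degree of the endomorphism, which is a power of $2$. So the function is not a cube, and $\beta$ is not a norm.
\end{proof}

\subsection{The proof of Theorem \ref{thm:C}}

After adding unknowns, we may assume that the given system has unknowns $a_1,\dots,a_s$, and that each equation has one of the forms $a_i=1$, $a_i+a_j=a_l$, $a_ia_j=a_l$.

Take points $R_1,\dots,R_s\in C(L)$, and put $R_i'=R_i-\iota_1R_i$ and $R_i''=R_i-\iota_2R_i$. If $a_i$ and $b_i$ are the coefficients of $P_1$ and $P_2$ in $R_i$, as in \eqref{eq:points}, then $R_i'=2a_iP_1$ and $R_i''=2b_iP_2$. Each line of the following table gives a pair $(Q,Q')$ of the shape considered in Lemma~\ref{lem:cubic}, and the meaning of the condition $c=ab$ for this pair.
\[
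\begin{array}{c|c|c}
Q&Q'&\text{condition}\\ \hline
2P_1+2P_2&R_i'+R_i''&a_i=b_i\\
2P_1+2P_2&R_i'+2P_2&a_i=1\\
2P_1+2P_2&R_i'+R_j'+R_l''&a_i+a_j=b_l\\
R_i'+2P_2&R_l'+R_j''&a_ib_j=a_l
\end{array}
\]
Use the first line once for each $i$, and the appropriate one of the others for each equation.

Let $\cA$ and $\cZ'$ be the Weil restrictions of $C_{\Lambda'}$ and $\cZ_{\Lambda'}$ to $\Lambda$. They are projective over $\Lambda$, because $\Lambda'$ is finite étale. The involutions $\iota_i$ act on $\cA$, and $P_i\in\cA(\Lambda)$. So each of our pairs $(Q,Q')$ defines a morphism $\cA^s\to\cA\times\cA$ over $\Lambda$. Let $S$ be the fiber product over $\cA^s$ of the pullbacks of $\cZ'$ along all these morphisms. It is projective over $\Lambda$. A point of $S(k'(x,y))$ consists of points $R_i\in C(L)$, together with an $L$-point of $\cZ_{Q,Q'}$ for each pair. By Lemma~\ref{lem:cubic},
\[
\text{solvable in }\cO\ \Longrightarrow\ S(k(x,y))\ne\emptyset,\qquad
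S(k_0(x,y))\ne\emptyset\ \Longrightarrow\ \text{solvable in }\cO .
\]
For the first implication we take $R_i=a_iP_1+a_iP_2$.

The scheme $S$ is assembled by fiber products from copies of a fixed finite collection of morphisms of projective $\Lambda$-schemes. So we can compute equations for it in some $\PP^m_\Lambda$. Put $\psi=\sum_{i=0}^mx^iZ_i^{m+1}$, and consider $\psi$ and the forms $\psi+x^{m+1}\mu$, where $\mu$ runs over the monomials of degree $m+1$. Since $x$ is a unit of $\Lambda$, they span all forms of this degree, and define a closed embedding $S\subseteq\PP^n_\Lambda$.

None of these forms vanishes at a point of $\PP^m(k(x,y))$. To see this, scale the coordinates so that their least $x$-adic valuation is $0$. The non-zero terms of $\psi$ have distinct valuations modulo $m+1$, so $\psi$ has valuation at most $m$, while $x^{m+1}\mu$ has valuation at least $m+1$. Thus all points of $S(k(x,y))$ have non-zero coordinates in $\PP^n$.

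After multiplying by units of $\Lambda$, the equations of $S\subseteq\PP^n_\Lambda$ have coefficients in $\ZZ[x,y]$. Let $\Sigma$ be the system of symbols attached to them in Proposition~\ref{prop:projective}. A solution in $\cO$ gives a point of $S(k(x,y))$, and hence a solution of $\Sigma$. A solution of $\Sigma$ gives a point of $S(k_0(x,y))$, and hence a solution in $\cO$. \qed

\begin{thebibliography}{OAI26}

\bibitem[AFV11]{AFV} L.~Aguirre, G.~Felder and A.~P.~Veselov, \emph{Gaudin subalgebras and stable rational curves}, Compos. Math. \textbf{147} (2011).

\bibitem[BDD23]{BDD} K.~J.~Becher, N.~Daans and P.~Dittmann, \emph{Uniform existential definitions of valuations in function fields in one variable}, arXiv:2311.06044.

\bibitem[BK86]{bloch-kato} S.~Bloch and K.~Kato, \emph{$p$-adic étale cohomology}, Publ. Math. IHÉS \textbf{63} (1986).

\bibitem[BT08]{BT} F.~Bogomolov and Yu.~Tschinkel, \emph{Reconstruction of function fields}, Geom. Funct. Anal. \textbf{18} (2008).

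\bibitem[BL24]{bragg-lieblich} D.~Bragg and M.~Lieblich, \emph{Murphy's Law for algebraic stacks}, arXiv:2402.00862.

\bibitem[Bre24a]{dim2} G.~Bresciani, \emph{The arithmetic of tame quotient singularities in dimension $2$}, Int. Math. Res. Not. (2024), no.~3, 2017--2043.

\bibitem[Bre24b]{bounds} G.~Bresciani, \emph{Uniform bounds for fields of definition in projective spaces}, arXiv:2405.03621.

\bibitem[BV23]{valuative} G.~Bresciani and A.~Vistoli, \emph{An arithmetic valuative criterion for proper maps of tame algebraic stacks}, Manuscripta Math. (2023).

\bibitem[BV24]{BV} G.~Bresciani and A.~Vistoli, \emph{Fields of moduli and the arithmetic of tame quotient singularities}, Compos. Math. \textbf{160} (2024), 982--1003.

\bibitem[BVY26]{BVY} G.~Bresciani, A.~Vistoli and T.~Yang, \emph{Neutral representations of finite diagonalizable group schemes and fields of moduli}, arXiv:2603.21702.

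\bibitem[BY26]{BY} G.~Bresciani and T.~Yang, \emph{Neutral representations in dimension $\le3$ and fields of moduli}, arXiv:2604.08773.

\bibitem[DE99]{debes-emsalem} P.~Dèbes and M.~Emsalem, \emph{On fields of moduli of curves}, J. Algebra \textbf{211} (1999), 42--56.

\bibitem[Den75]{denef} J.~Denef, \emph{Hilbert's tenth problem for quadratic rings}, Proc. Amer. Math. Soc. \textbf{48} (1975).

\bibitem[Eis03]{eis03} K.~Eisenträger, \emph{Hilbert's tenth problem for algebraic function fields of characteristic $2$}, Pacific J. Math. \textbf{210} (2003), 261--281.

\bibitem[Eis04]{eis04} K.~Eisenträger, \emph{Hilbert's tenth problem for function fields of varieties over $\CC$}, Int. Math. Res. Not. (2004).

\bibitem[GM22]{gherman-merkurjev} M.~Gherman and A.~Merkurjev, \emph{Negligible degree two cohomology of finite groups}, J. Algebra \textbf{611} (2022).

\bibitem[KR92]{KR92} K.~H.~Kim and F.~W.~Roush, \emph{Diophantine undecidability of $\CC(t_1,t_2)$}, J. Algebra \textbf{150} (1992).

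\bibitem[KR95]{KR95} K.~H.~Kim and F.~W.~Roush, \emph{Diophantine unsolvability over $p$-adic function fields}, J. Algebra \textbf{176} (1995).

\bibitem[MS24]{merkurjev-scavia} A.~Merkurjev and F.~Scavia, \emph{Galois representations modulo $p$ that do not lift modulo $p^2$}, arXiv:2410.12560.

\bibitem[MT17]{minac-tan} J.~Mináč and N.~D.~Tân, \emph{Triple Massey products and Galois theory}, J. Eur. Math. Soc. \textbf{19} (2017), 255--284.

\bibitem[Moc99]{mochizuki} S.~Mochizuki, \emph{The local pro-$p$ anabelian geometry of curves}, Invent. Math. \textbf{138} (1999).

\bibitem[OAI26]{openai} OpenAI, \emph{Reconstruction of function fields from mod-$\ell$ Milnor K-theory}, preprint (2026), github.com/openai/math.

\bibitem[Poo09]{poonen} B.~Poonen, \emph{Characterizing integers among rational numbers with a universal-existential formula}, Amer. J. Math. \textbf{131} (2009).

\bibitem[Pou71]{pourchet} Y.~Pourchet, \emph{Sur la représentation en somme de carrés des polynômes à une indéterminée sur un corps de nombres algébriques}, Acta Arith. \textbf{19} (1971).

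\bibitem[Shi72]{shimura} G.~Shimura, \emph{On the field of rationality for an abelian variety}, Nagoya Math. J. \textbf{45} (1972), 167--178.

\bibitem[Vid94]{videla} C.~R.~Videla, \emph{Hilbert's tenth problem for rational function fields in characteristic $2$}, Proc. Amer. Math. Soc. \textbf{120} (1994).

\bibitem[Wil09]{wilson} R.~A.~Wilson, \emph{The finite simple groups}, Graduate Texts in Mathematics, vol.~251, Springer, 2009.

\end{thebibliography}

\end{document}
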